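\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amstext,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ow}{\overline{w}}
\newcommand{\nb}{\nabla''}
\newcommand{\nbs}{(\nabla'')^{\ast}}
\newcommand{\La}{\Lambda^{0,\bullet}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\tx}{\widetilde{X}}
\newcommand{\tdk}{\widetilde{D}_k}
\newcommand{\sch}{\Delta^{\#}_k}
\newcommand{\tsc}{\widetilde{\Delta}^{\#}_k}
\newcommand{\spin}{$\text{spin}^c$ }
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\vol}{vol}
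\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[The spectral gap by completing the square]{The spectral gap of the $\text{spin}^c$ Dirac operator by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma and Marinescu on the spectral gap of the \spin Dirac operator twisted by high powers of a prequantum line bundle. We compute the square of the operator as on flat space, and absorb all error terms at once by completing a square. Neither the Clifford connection nor the Lichnerowicz formula plays a role. The theorem of Guillemin--Uribe and the versions for covering manifolds follow from the same computation.
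\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider a compact symplectic manifold $(X,\om)$, $\dim X=2n$, and two hermitian vector bundles $L$, $E$ on $X$ with hermitian connections. We suppose that $L$ has rank one and that its curvature satisfies $\frac{\sqrt{-1}}{2\pi}R^L=\om$. Fix a riemannian metric $g^{TX}$ and an almost complex structure $J$ which preserves $g^{TX}$ and $\om$, with $\om(v,Jv)>0$ for $v\neq0$. The metric need not be $\om(\cdot,J\cdot)$. Then $R^L$ has type $(1,1)$ and
\[
\lambda=\inf\big\{R^L(u,\overline{u})\,:\,u\in T^{(1,0)}X,\ |u|=1\big\}>0\,.
\]
For $k\in\N$, these data define a \spin Dirac operator $D_k$ on the space $\Omega^{0,\bullet}(X,L^k\otimes E)$ of $(0,q)$--forms of all degrees $q$. Its restrictions to even and odd forms are written $D_k^+$ and $D_k^-$. Our purpose is to give a simpler proof of the following result \cite[Theorem 1.1]{MM}.

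\begin{theorem}[Ma--Marinescu]\label{gap}
There is a constant $C>0$ such that, for every $k\in\N$,
\begin{equation}\label{spec}
\operatorname{Spec}(D_k^2)\subset\{0\}\cup(2k\lambda-C,+\infty)\,.
\end{equation}
Moreover, $\ke D_k^-=\{0\}$ as soon as $2k\lambda>C$.
\end{theorem}

The vanishing statement goes back to Borthwick--Uribe \cite{BU} and Braverman \cite{Br1}. The main application of the gap concerns the Laplacian $\Delta_k=(\nabla^{L^k\otimes E})^\ast\nabla^{L^k\otimes E}$ on $\Ci(X,L^k\otimes E)$. Put $\tau=\sum_jR^L(w_j,\ow_j)$, for $\{w_j\}$ an orthonormal frame of $T^{(1,0)}X$, and $\sch=\Delta_k-k\tau$.

\begin{corollary}\label{GU}
There are constants $a,b>0$ such that, for every $k\in\N$,
\[
\operatorname{Spec}(\sch)\subset(-a,a)\cup(2k\lambda-b,+\infty)\,.
\]
For large $k$, exactly $d_k=\langle\ch(L^k\otimes E)\td(X),[X]\rangle$ eigenvalues, counted with multiplicity, lie in $(-a,a)$. One has $d_k\sim k^n(\rank E)\vol_\om(X)$.
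\end{corollary}

In this form the statement is \cite[Corollary 1.2]{MM}. For trivial $E$ and without the precise constants, it is due to Guillemin--Uribe \cite{GU}; see also \cite{BU} for the value of $d_k$.

The papers \cite{GU,BU,Br1} depend on Melin's inequality, and \cite{GU} also on the Toeplitz calculus of Boutet de Monvel--Guillemin. The simplest proof of Theorem \ref{gap} that we know in the literature is the one of \cite{MM}; see \cite[\S1.5]{MMb} and \cite{KMM} for extensions. It starts from the Lichnerowicz formula, which contains the large negative term $-k\tau$. To compensate this term, one first shows that $\sch$ is bounded below, using the formula in degree zero and the local expression of the Clifford connection. This bound is then applied with $\La\otimes E$ in place of $E$, and inserted in the Lichnerowicz formula a second time.

The exact Lichnerowicz formula is used there because it has no first order terms, which one expects to cost $O(\sqrt{k})$. Our point is that they cost only $O(1)$, whatever they are. If $\nb$ is the $(0,1)$--part of the connection, \emph{every} symmetric first order term with coefficients independent of $k$ is absorbed in $\nbs\nb$ by completing a square (Lemma \ref{square}). So it is enough to know $D_k^2$ modulo such terms, and this is the same computation as on $\mathbb{C}^n$. The Levi--Civita and Clifford connections, the operator $\Delta_k$ and the function $\tau$ all disappear from the proof of Theorem \ref{gap}. For the same reason the theorem remains true if a fixed odd hermitian endomorphism is added to $D_k$. This covers $\sqrt2(\overline\partial+\overline\partial^{\,\ast})$, and the perturbations by $3$--forms treated in \cite[\S1.5]{MMb}. Our estimate also retains the term $\norm{\nb s}^2$, which replaces the successive gradient estimates in the proof of \cite[Corollary 1.2]{MM}.

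The ingredients come from complex analysis. On a K\"ahler manifold our computation gives the classical Bochner--Kodaira formula \cite[\S3.6]{BGV}, and in the holomorphic case the gap was proved by Bismut--Vasserot \cite{BV}. Turning a $(1,0)$--derivative in an error term into a $(0,1)$--derivative by integration by parts is a standard step in Kohn's estimates \cite{FK}. On hermitian manifolds, Demailly \cite{De} absorbed the torsion terms of the Bochner--Kodaira--Nakano identity in a nonnegative operator. From \cite{MM} we keep the pairing of even and odd eigenforms, an argument of McKean--Singer, and the choice of test spaces in the minimax principle.

Section \ref{s2} contains the basic estimate, Theorem \ref{main}. We deduce Theorem \ref{gap} and Corollary \ref{GU} from it in Section \ref{s3}. Section \ref{s4}, which is not needed for these two results, treats covering manifolds.

\section{A Bochner--Kodaira formula}\label{s2}

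Put $\La=\Lambda(T^{(0,1)\ast}X)$ and $F=\La\otimes E$. Choose any hermitian connection on $T^{(0,1)}X$. It induces a connection on $\La$ which preserves the degree, hence hermitian connections $\nabla^F$ on $F$ and $\nabla$ on $F\otimes L^k$. In degree zero, $\nabla=\nabla^{L^k\otimes E}$. Scalar products, norms and formal adjoints of sections and operators are taken with respect to the riemannian volume. We write $s_0$ for the component of degree zero of a form $s$.

For a local orthonormal frame $\{w_j\}$ of $T^{(1,0)}X$ with dual frame $\{w^j\}$, set
\[
Z_j=\nabla_{\ow_j}\,,\qquad \ep_j=\ow^j\wedge\,,\qquad \ep_j^\ast=i_{\ow_j}\,,
\]
so that
\begin{equation}\label{car}
\ep_j\ep_l+\ep_l\ep_j=0\,,\qquad \ep_j\ep_l^\ast+\ep_l^\ast\ep_j=\delta_{jl}\,.
\end{equation}
The $(0,1)$--part of $\nabla$ is $\nb s=\sum_j\ow^j\otimes Z_js$, a section of $T^{(0,1)\ast}X\otimes F\otimes L^k$. Thus $\nbs\nb=\sum_jZ_j^\ast Z_j$. By a \emph{potential} we mean a smooth section of $\End F$, independent of $k$, acting on all the bundles $F\otimes L^k$.

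\begin{defn}\label{adm}
A family of operators $D_k$ on $\Omega^{0,\bullet}(X,L^k\otimes E)$, $k\in\N$, is \emph{admissible} if each $D_k$ is formally self--adjoint and exchanges even and odd forms, and if there is a potential $A$ with
\begin{equation}\label{dirac}
D_k=\sqrt2\,\sum_j\big(\ep_j\nabla_{\ow_j}-\ep_j^\ast\nabla_{w_j}\big)+A\,.
\end{equation}
\end{defn}

The \spin Dirac operators form an admissible family. Indeed, they are odd and formally self--adjoint \cite[\S3.3]{BGV}, and Clifford multiplication is given by $\mathbf{c}(w_j)=\sqrt2\,\ep_j$, $\mathbf{c}(\ow_j)=-\sqrt2\,\ep_j^\ast$. So by definition they are the sum in \eqref{dirac}, formed with another connection on $\La$, and a change of this connection only adds a potential. We use nothing else about them.

A \emph{remainder} is a finite sum of potentials and of operators $\Phi\nabla_U$, where $\Phi$ is a potential and $U$ a complex vector field independent of $k$. We write $\equiv$ for equality modulo remainders. By a partition of unity, such an equality can be checked locally. We have
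\begin{equation}\label{rules}
\begin{gathered}
{}[\nabla_U,\Phi]=\nabla^{\End F}_U\Phi\,,\qquad
(\nabla_U)^\ast=-\nabla_{\overline U}-\dv\overline U\,,\\
[\nabla_U,\nabla_{U'}]=kR^L(U,U')+R^F(U,U')+\nabla_{[U,U']}\,.
\end{gathered}
\end{equation}
By the first line, remainders are stable under adjoints and under multiplication by potentials on either side. Since $R^L$ has type $(1,1)$, the second line gives
\begin{equation}\label{ccr}
[Z_j,Z_l]\equiv0\,,\qquad[Z_j^\ast,Z_l^\ast]\equiv0\,,\qquad[Z_j,Z_l^\ast]\equiv kR^L(w_l,\ow_j)\,.
\end{equation}

In the next lemma $F$ may be any hermitian bundle with a hermitian connection. We view elements of $\Omega^{0,1}(X,\End F)$ as bundle maps $F\to T^{(0,1)\ast}X\otimes F$.

\begin{lemma}\label{square}
Let $H_k$ be formally self--adjoint operators with $H_k\equiv2\nbs\nb$. Then there are $\alpha\in\Omega^{0,1}(X,\End F)$, independent of $k$, and a hermitian potential $V$ such that
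\[
H_k=2(\nb+\alpha)^\ast(\nb+\alpha)+V\,.
\]
\end{lemma}

\begin{proof}
If $U$ has type $(0,1)$, then $\Phi\nabla_U$ is $\nb$ followed by a bundle map. If $U$ has type $(1,0)$, then by \eqref{rules}, $\Phi\nabla_U$ is the adjoint of $-\Phi^\ast\nabla_{\overline U}$ up to a potential, and $\overline U$ has type $(0,1)$. Hence
\[
H_k=2\nbs\nb+\alpha_1^\ast\nb+\nbs\alpha_2+\Psi\,,
\]
with $\alpha_1,\alpha_2\in\Omega^{0,1}(X,\End F)$ and a potential $\Psi$. Averaging this equation with its adjoint gives the claim, with $\alpha=\frac14(\alpha_1+\alpha_2)$ and $V=\frac12(\Psi+\Psi^\ast)-2\alpha^\ast\alpha$.
\end{proof}

Let $N=\sum_{j,l}R^L(w_l,\ow_j)\,\ep_j\ep_l^\ast$, which does not depend on the frame. At a given point we may choose the frame so that $R^L(w_l,\ow_j)=\lambda_j\delta_{jl}$, with $\lambda_j\geqslant\lambda$. Then $N$ multiplies $\ow^{j_1}\wedge\dots\wedge\ow^{j_q}$ by $\lambda_{j_1}+\dots+\lambda_{j_q}$. So $N$ is hermitian and
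\begin{equation}\label{number}
(Ns,s)\geqslant\lambda\norm{s-s_0}^2\,.
\end{equation}

\begin{theorem}\label{main}
For every admissible family $D_k$ there are $\alpha$ and $V$ as in Lemma \ref{square} such that
\begin{equation}\label{BK}
D_k^2=2(\nb+\alpha)^\ast(\nb+\alpha)+2kN+V\,.
\end{equation}
Consequently there is $C>0$ such that, for all $k\in\N$ and $s\in\Omega^{0,\bullet}(X,L^k\otimes E)$,
\begin{equation}\label{basic}
\norm{D_ks}^2\geqslant\norm{\nb s}^2+2k\lambda\norm{s-s_0}^2-C\norm{s}^2\,.
\end{equation}
\end{theorem}

\begin{proof}
Locally, $D_k$ equals $\sqrt2\sum_j(\ep_jZ_j+\ep_j^\ast Z_j^\ast)$ plus a potential. When we take the square, this potential contributes only remainders, and so do the commutators of $Z_j,Z_j^\ast$ with $\ep_l,\ep_l^\ast$. Therefore
\[
\tfrac12D_k^2\equiv\sum_{j,l}\big(\ep_j\ep_l\,Z_jZ_l+\ep_j^\ast\ep_l^\ast\,Z_j^\ast Z_l^\ast\big)
+\sum_{j,l}\big(\ep_j\ep_l^\ast\,Z_jZ_l^\ast+\ep_l^\ast\ep_j\,Z_l^\ast Z_j\big)\,.
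\]
The first sum is a remainder by \eqref{ccr}, since $\ep_j\ep_l$ and $\ep_j^\ast\ep_l^\ast$ are antisymmetric in $j,l$. By \eqref{car} and \eqref{ccr}, the second sum is
\[
\sum_jZ_j^\ast Z_j+\sum_{j,l}\ep_j\ep_l^\ast\,[Z_j,Z_l^\ast]\equiv\nbs\nb+kN\,.
\]
Lemma \ref{square}, applied to $H_k=D_k^2-2kN$, gives \eqref{BK}. Since $2\norm{(\nb+\alpha)s}^2\geqslant\norm{\nb s}^2-2\norm{\alpha s}^2$ and $\alpha$, $V$ are bounded, \eqref{basic} follows from \eqref{BK} and \eqref{number}.
\end{proof}

\section{Applications of Theorem \ref{main}}\label{s3}

\begin{proof}[Proof of Theorem \ref{gap}]
We prove the theorem for any admissible family. An odd form $s$ has $s_0=0$, so \eqref{basic} gives
\begin{equation}\label{odd}
\norm{D_ks}^2\geqslant(2k\lambda-C)\norm{s}^2\,,\qquad s\in\Omega^{0,\mathrm{odd}}(X,L^k\otimes E)\,.
\end{equation}
Hence $\ke D_k^-=\{0\}$ if $2k\lambda>C$. The operator $D_k^2$ is elliptic and formally self--adjoint, so its spectrum consists of eigenvalues with smooth eigenforms. As it preserves parity, an eigenvalue $\mu\neq0$ has an eigenform $s$ which is even or odd. Then $D_ks\neq0$ is also an eigenform for $\mu$, and one of $s$, $D_ks$ is odd. By \eqref{odd}, $\mu\geqslant2k\lambda-C$. Replacing $C$ by $C+1$, we obtain \eqref{spec}.
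\end{proof}

\begin{proof}[Proof of Corollary \ref{GU}]
On sections of $L^k\otimes E$, \eqref{rules} and \eqref{ccr} give
\[
\Delta_k=\sum_j\big(Z_j^\ast Z_j+(\nabla_{w_j})^\ast\nabla_{w_j}\big)
\equiv\sum_j\big(Z_j^\ast Z_j+Z_jZ_j^\ast\big)\equiv2\nbs\nb+k\tau\,.
\]
By Lemma \ref{square} for the bundle $E$, there are $\beta\in\Omega^{0,1}(X,\End E)$ and a hermitian $W\in\Ci(X,\End E)$, both independent of $k$, with
\begin{equation}\label{lap}
q_k(f):=(\sch f,f)=2\norm{(\nb+\beta)f}^2+(Wf,f)\,.
\end{equation}
We now choose a Dirac operator adapted to $\beta$. In the rest of this proof,
\begin{equation}\label{adapted}
D_k=\sqrt2\,(Q_k+Q_k^\ast)\,,\qquad Q_k=\sum_j\ep_j\big(Z_j+\beta(\ow_j)\big)\,.
\end{equation}
This family is admissible by \eqref{rules}. On sections of degree zero, $Q_k=\nb+\beta$ and $Q_k^\ast=0$. Thus
\begin{equation}\label{compare}
q_k(f)=\norm{D_kf}^2+(Wf,f)\,,\qquad f\in\Ci(X,L^k\otimes E)\,.
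\end{equation}

Let $K=\{s_0:s\in\ke D_k\}$, and assume $k\lambda\geqslant C$, with $C$ as in \eqref{basic}. For $s\in\ke D_k$, \eqref{basic} gives $\norm{s-s_0}^2\leqslant\frac12\norm{s}^2$ and $\norm{\nb s}^2\leqslant C\norm{s}^2$. Since $\nabla$ preserves the degree, it follows that
\begin{equation}\label{kernel}
\norm{s}^2\leqslant2\norm{s_0}^2\,,\qquad\norm{\nb s_0}^2\leqslant\norm{\nb s}^2\leqslant2C\norm{s_0}^2\,.
\end{equation}
In particular $\dim K=\dim\ke D_k$. A section of degree zero which is orthogonal to $K$ is orthogonal to $\ke D_k$. So there are $a,b>0$, independent of $k$, with
\begin{equation}\label{test}
q_k(f)\leqslant a\norm{f}^2\quad\text{for }f\in K\,,\qquad
q_k(f)\geqslant(2k\lambda-b)\norm{f}^2\quad\text{for }f\perp K\,.
\end{equation}
The first inequality comes from \eqref{lap} and \eqref{kernel}, the second from \eqref{compare} and \eqref{spec}. By the minimax principle, the first $\dim K$ eigenvalues of $\sch$ are at most $a$, and the others are at least $2k\lambda-b$. Moreover $\sch\geqslant-\sup|W|$ for all $k$, by \eqref{lap}. Increasing $a$ and $b$, we get the asserted inclusion, also for the finitely many $k$ with $k\lambda<C$.

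For large $k$ the two intervals are disjoint and $\ke D_k^-=\{0\}$, so the number of eigenvalues in $(-a,a)$ is $\dim\ke D_k=\ind D_k^+$. By the Atiyah--Singer theorem \cite{AS}, an operator with the principal symbol of $D_k^+$ has index $\langle\ch(L^k\otimes E)\td(X),[X]\rangle$. This polynomial in $k$ has leading term $k^n(\rank E)\int_X\om^n/n!$.
\end{proof}

\begin{rem}
If $g^{TX}=\om(\cdot,J\cdot)$ and $E$ is the trivial line bundle with the trivial connection, \eqref{lap} holds with $\beta=0$ and $W=0$. This special case is classical; see for instance \cite[Proposition 1.6]{Fa}. The concentration of $\ke D_k$ in degree zero was discovered in \cite[Theorem 2.3]{BU}.
\end{rem}

\section{Covering manifolds}\label{s4}

We finish by recovering the two spectral gap theorems of \cite[\S4]{MM}. The vanishing statement in this setting is due to Braverman \cite{Br2}.

\subsection{Invariant operators and $\Gamma$--dimension}
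Let $\tx\to X$ be a Galois covering with group $\Gamma$. We lift all the data to $\tx$, and write $\tdk$ and $\tsc$ for the lifted operators. Let $\dim_\Gamma$ be the von Neumann dimension of closed $\Gamma$--invariant spaces of $L_2$ sections. We use three standard facts.
\begin{enumerate}
\item[(i)] The lift of a formally self--adjoint elliptic differential operator is essentially self--adjoint on compactly supported smooth sections \cite[Proposition 3.1]{At}. We always take its closure.
\item[(ii)] If there is a bounded injective $\Gamma$--equivariant operator $\Ha_1\to\Ha_2$, then $\dim_\Gamma\Ha_1\leqslant\dim_\Gamma\Ha_2$ \cite[p.~398]{Sh}.
\item[(iii)] $\dim_\Gamma\ke\tdk^+-\dim_\Gamma\ke\tdk^-=\ind D_k^+$ \cite[Theorem 3.8]{At}.
\end{enumerate}

\subsection{The spectral gaps on the covering}

\begin{theorem}\label{cover}
For any admissible family, Theorem \ref{gap} holds for $\tdk$ acting on $L_2$ forms. Corollary \ref{GU} holds for $\tsc$, with the number of eigenvalues in $(-a,a)$ replaced by the $\Gamma$--dimension of the corresponding spectral space.
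\end{theorem}

\begin{proof}
The identity \eqref{BK} lifts to $\tx$, with bounded $\alpha$ and $V$. So \eqref{basic} holds for compactly supported forms. By (i), it extends to $\Dom\tdk$, with $\nb$ replaced by its closure. The spectral space of $\tdk^2$ for $(0,2k\lambda-C)$ is the sum of its even and odd parts. The odd part is zero by \eqref{odd}, and $\tdk$ maps the even part injectively to the odd part. Hence this space is zero. Together with \eqref{odd}, this proves the first assertion, after increasing $C$.

Now take for $D_k$ the family \eqref{adapted}. By (i), $\tsc$ is the operator associated with the closure $q_k$ of the lift of the form \eqref{lap}. Its form domain $\Va$ is the domain of the closure of $\nb$ in degree zero. As $\tsc\geqslant-\sup|W|$, it suffices to consider large $k$. By density, $\Va\subset\Dom\tdk$ and \eqref{compare} holds on $\Va$. By \eqref{basic}, the space $K=\{s_0:s\in\ke\tdk\}$ lies in $\Va$ and \eqref{kernel} holds. So $K$ is closed in $L_2$ and $\Gamma$--isomorphic to $\ke\tdk$, and \eqref{test} holds for $f\in\Va$.

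Let $a<\mu<2k\lambda-b$ and $\delta=\min(\mu-a,\,2k\lambda-b-\mu)$. Write $f\in\Dom\tsc$ as $f_1+f_2$, with $f_1\in K$ and $f_2\in\Va\cap K^\perp$. By \eqref{test},
\[
\re\big((\tsc-\mu)f,\,f_2-f_1\big)=q_k(f_2)-\mu\norm{f_2}^2-q_k(f_1)+\mu\norm{f_1}^2\geqslant\delta\norm{f}^2\,.
\]
Since $\norm{f_2-f_1}=\norm{f}$, we get $\norm{(\tsc-\mu)f}\geqslant\delta\norm{f}$. Thus $\mu$ is not in the spectrum.

Let $\Ha\subset\Va$ be the spectral space of $\tsc$ for $(-\infty,a]$. By the gap just proved, \eqref{test} also holds with $\Ha$ in place of $K$. Hence $\Ha\cap K^\perp=K\cap\Ha^\perp=\{0\}$, which means that the orthogonal projections $\Ha\to K$ and $K\to\Ha$ are injective. By (ii), (iii) and the vanishing of $\ke\tdk^-$,
\[
\dim_\Gamma\Ha=\dim_\Gamma K=\dim_\Gamma\ke\tdk=\ind D_k^+=d_k\,.
\]
It remains to increase $a$ and $b$ as in the compact case.
\end{proof}

\end{document}
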